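\documentclass[a4paper,twoside]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Kg}{K^{G,geom}}
\newcommand{\Ka}{K^{G,an}}
\newcommand{\uE}{\underline{E}}
\newcommand{\spinc}{\ensuremath{\operatorname{spin}^c}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}

\begin{document}
\title{Equivariant geometric K-homology for proper Lie group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
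\maketitle

\begin{abstract}
Let $G$ be a Lie group with any number of components. We compare the
equivariant Baum--Douglas groups of finite proper $G$-CW-pairs with Kasparov's
equivariant K-homology. They agree if $\pi_1(G)\otimes\Q$ injects into
$H_2(BG_1;\Q)$ for some open subgroup $G_1$ of finite index, and this condition
is equivalent to their agreement for the wreath product $G\wr\Z/2$. For general
Lie groups the theories differ: injectivity and surjectivity of the natural map
both fail for a group of dimension two.
\end{abstract}

\section{Introduction}

Baum and Douglas \cite{BD} described K-homology by triples $(M,E,f)$ made of a
\spinc{} manifold, a vector bundle and a map. Their definition makes sense for
proper actions of any Lie group $G$, and the Dirac operator gives a natural map
$\alpha$ from the resulting geometric groups to Kasparov's analytic groups. This
map is an isomorphism for the trivial group \cite{BHS07}, for compact Lie groups
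by Baum, Oyono-Oyono, Schick and Walter \cite{BOSW}, and for discrete groups by
Baum, Higson and Schick \cite{BHS09}. Guo, Mathai and Wang \cite{GMW} treat
manifolds with an action of an almost connected group for which $G/K$ is
equivariantly \spinc, with $K$ maximal compact. They also record the conjecture
that the two theories agree in general. Guo and Mathai \cite{GM} treat \spinc{}
manifolds with an action of a linear group.

The equivariant proofs depend on a good supply of vector bundles. So does the
comparison theorem of Emerson and Meyer for their bivariant theory of
correspondences \cite{EMcorr}, which they do not expect to hold without
hypotheses. Phillips \cite{Phillips} and L\"uck and Oliver \cite{LO} showed that
this supply can fail for a Lie group. Their examples concern K-theory and do not
decide the question for K-homology, where the manifold may vary.

In this paper we disprove the conjecture, and we determine the largest class of
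Lie groups, closed under products and finite extensions, for which it holds. It
consists of the groups satisfying the following condition.
\begin{enumerate}
\item[(H)] There is an open subgroup $G_1\subset G$ of finite index such that
the Hurewicz map $\pi_1(G)\otimes\Q=\pi_2(BG_1)\otimes\Q\to H_2(BG_1;\Q)$ is
injective.
\end{enumerate}
Our main result, Theorem \ref{thm:main}, says that under (H) the map $\alpha$ is
an isomorphism for all finite proper $G$-CW-pairs, and that without (H) it fails
to be surjective for $G\wr\Z/2$. The positive part contains the results of
\cite{BOSW,BHS09,GMW,GM} quoted above and needs no \spinc{} or smoothness
hypothesis on the space. It covers, for example, every Lie group whose identity
component has no central circle. For $G=T^2\rtimes(\Z\times\Z/2)$ we show that
$\alpha$ is not rationally injective on the classifying space $\uE G=\R$, and
that some analytic classes come from no $G$-manifold at all. The dimension two is
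minimal. An arithmetic example shows that rational surjectivity can fail as
well. We do not decide, for each individual group violating (H), whether
$\alpha$ fails for that group itself. In particular we leave this open for
$T^2\rtimes\Z$.

Once suitable vector bundles exist, we follow the normalization argument of
\cite{BOSW}. We prove that (H) is exactly the condition for their existence,
using Pardon's theorem on orbispaces \cite{Pardon}. The two obstructions behind
(H) are known from examples: infinite monodromy of a torus
\cite{Phillips,LO,FHT}, and circle gerbes of infinite order \cite{Totaro}. Pardon
suggested that the existence problem should be purely cohomological. The failure
of surjectivity comes from a divisibility property of classes carried by
manifolds, which we derive from Segal's localization theorem.

\section{Equivariant geometric K-homology}

Lie groups are second countable, and $G^0$ is the identity component of $G$. A
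\emph{finite pair} is a proper $G$-CW-pair with finitely many equivariant cells,
and likewise for a \emph{finite complex}. A \emph{$G$-manifold} is a smooth
manifold, possibly with boundary, with a smooth proper action with compact
quotient. We freely use slices \cite{Palais}, invariant metrics, collars,
tubular neighborhoods and smooth approximation \cite{Kank}, and the fact that a
$G$-manifold and its boundary form a finite pair \cite{Illman}. Corners are
always straightened. Equivariant maps between cocompact proper $G$-spaces are
proper maps.

The following is the definition of \cite[Section 2]{BOSW}, with compactness
replaced by cocompactness.

\begin{definition}
A \emph{cycle} for a $G$-pair $(X,Y)$ is a triple $(M,E,f)$, where $M$ is a
$G$-manifold with an equivariant \spinc{} structure, $E$ is a complex $G$-vector
bundle on $M$, and $f\colon(M,\partial M)\to(X,Y)$ is a $G$-map. The group
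$\Kg_*(X,Y)$, graded by the parity of $\dim M$, is the set of cycles under
disjoint union, modulo three relations.
\begin{enumerate}[(1)]
\item \emph{Direct sum}: $(M,E_1,f)+(M,E_2,f)\sim(M,E_1\oplus E_2,f)$.
\item \emph{Bordism}: $(M_1,E_1,f_1)\sim(M_2,E_2,f_2)$ if $M_1\amalg-M_2$ is a
codimension zero part of the boundary of a \spinc{} $G$-manifold, over which the
bundles and maps extend so that the rest of the boundary is sent to $Y$.
\item \emph{Modification}: let $V\to M$ be a \spinc{} $G$-bundle of even rank
with half spinor bundles $S_\pm$, and let $\pi\colon\widehat M\to M$ be the
sphere bundle of $\R\oplus V$. Glue $\pi^*S_+^*$ on the northern hemisphere to
$\pi^*S_-^*$ on the southern one by Clifford multiplication, obtaining $F$. Then
$(M,E,f)\sim(\widehat M,F\otimes\pi^*E,f\pi)$.
\end{enumerate}
\end{definition}

These groups are $G$-homotopy invariant functors. By (1) we may use virtual
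bundles in place of $E$. The class $\theta_V=[F]-[\pi^*S_-^*]$ is the Thom class
of $V$, extended by zero from the open northern hemisphere. Bundles pulled back
from $M$ extend over the disc bundle bounded by $\widehat M$. Hence, for virtual
bundles $\xi,\zeta$ on $M$,
\begin{equation}\label{eq:mod}
[\widehat M,\ \theta_V\cdot\pi^*\xi+\pi^*\zeta,\ f\pi]=[M,\xi,f].
\end{equation}

\begin{definition}
A complex $G$-vector bundle $V\to X$ of constant positive rank is
\emph{faithful} if each stabilizer $G_x$ acts faithfully on $V_x$.
\end{definition}

The pullback of a faithful bundle along any $G$-map is faithful.

\section{Equivariant analytic K-homology}

For a finite pair put $\Ka_*(X,Y)=KK^G_*(C_0(X\setminus Y),\C)$. This is a module
over the representable K-theory $RK_G^*(X)$, and we write $\cap$ for the
product.

\subsection{Dirac classes and Poincar\'e duality}

The Dirac operator on the interior of a \spinc{} $G$-manifold $N$ defines a class
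$[N]\in\Ka_{\dim N}(N,\partial N)$. We use the following standard facts, which do
not require $G$ to be compact. See \cite[Sections 3 and 4]{Kasparov} and
\cite{EMdual}.
\begin{enumerate}[(D1)]
\item The map $RK_G^*(N)\to\Ka_{\dim N-*}(N,\partial N)$,
$\xi\mapsto\xi\cap[N]$, is an isomorphism.
\item Dirac classes are compatible with restriction to open subsets and closed
subgroups, and $\partial[N]=[\partial N]$.
\item If $\pi\colon N'\to N$ is an equivariant fibre bundle with closed \spinc{}
fibres of even dimension, then $\pi_*(E\cap[N'])=\xi\cap[N]$, where $\xi$ is the
index of the fibrewise Dirac operator twisted by $E$.
\item If $H$ acts freely and properly on $Q$, commuting with $G$, then
$RK^*_{G\times H}(Q)\cong RK^*_G(Q/H)$.
\end{enumerate}
As in \cite{BHS07,BOSW}, (D2) and (D3) show that
\[
\alpha\colon\Kg_*(X,Y)\to\Ka_*(X,Y),\qquad [M,E,f]\mapsto f_*(E\cap[M])
\]
is well defined and natural.

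Suppose that a cocompact proper $G$-space $X$ has a faithful bundle of rank $n$.
Put $U=U(n)$ and let $Q$ be the unitary frame bundle for an invariant metric.
Both $G$ and $U$ act freely on $Q$, and $P=Q/G$ is a compact $U$-space. Thus
$G$-vector bundles on $X$ correspond to $U$-vector bundles on $P$, and
$RK_G^0(X)\cong K_U^0(P)$ by (D4). So $RK_G^0(X)$ is the Grothendieck group of
$G$-vector bundles; compare \cite{EMrep}. In this situation we write it as
$K_G^0(X)$. Thom isomorphisms and extension by zero carry over from the compact
group $U$.

\subsection{The comparison theorems}

\begin{theorem}\label{thm:main}
Let $G$ be a Lie group and $p$ a prime. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $G$ satisfies {\rm(H)}.
\item Every finite $G$-complex carries a faithful vector bundle.
\item The map $\alpha$ is an isomorphism for all finite pairs, for $G$ and for
every Lie group containing some power $G^n$ as an open subgroup of finite index.
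\item The map $\alpha$ is surjective for all finite $(G\wr\Z/p)$-complexes.
\end{enumerate}
\end{theorem}

The positive direction rests on a statement about individual spaces.

\begin{theorem}\label{thm:faithful}
Let $G$ be any Lie group and $(X,Y)$ a finite pair. If $X$ carries a faithful
vector bundle, then $\alpha\colon\Kg_*(X,Y)\to\Ka_*(X,Y)$ is an isomorphism.
\end{theorem}

We write $T^n$ for the $n$-torus.

\begin{theorem}\label{thm:examples}\
\begin{enumerate}[\rm(a)]
\item Let $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and
$G=T^2\rtimes\{\pm A^n\mid n\in\Z\}$. For $X=\uE G=\R$ the kernel of $\alpha$
contains an element of infinite order. For another finite complex, $\alpha$ is
not surjective.
\item There are a group $G=T^{32}\rtimes\Gamma$, with $\Gamma$ discrete and
torsion-free, and a finite complex for which $\alpha\otimes\Q$ is not surjective.
This remains true for every open subgroup of finite index in $G$.
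\end{enumerate}
\end{theorem}

Theorem \ref{thm:faithful} is proved in Section \ref{sec:normal}, Theorem
\ref{thm:main} in Sections \ref{sec:bundles} and \ref{sec:rigid}, and Theorem
\ref{thm:examples} in Section \ref{sec:examples}.

\section{Normalization of geometric cycles}\label{sec:normal}

\begin{lemma}\label{lem:retract}
Let $(X,Y)$ be a finite pair with a faithful bundle. Then $(X,Y)$ is a
$G$-homotopy retract of a pair $(N,\partial N)$, where $N$ is a \spinc{}
$G$-manifold. The parity of $\dim N$ can be prescribed.
\end{lemma}

\begin{proof}
Form $Q$ and $P=Q/G$ as above, and let $P_Y\subset P$ be the part over $Y$. A
cell $G/L\times D^k$ of $X$ gives a cell $U/L\times D^k$ of $P$, so $(P,P_Y)$ is
a finite $U$-CW-pair. By \cite[Lemma 2.1]{BOSW} there are a compact smooth
$U$-manifold $N'$ and $U$-maps
\[
(P,P_Y)\xrightarrow{j}(N',\partial N')\xrightarrow{q}(P,P_Y),\qquad qj\simeq\id.
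\]
By Lemma \ref{lem:smooth}, the principal $G$-bundle $q^*Q$ has an invariant
smooth structure, and the homotopy lifts to a $G\times U$-homotopy from $\id_Q$
to a map that factors through $q^*Q$. Dividing by the free $U$-action, we see
that $(X,Y)$ is a homotopy retract of $(N_0,\partial N_0)$ for the $G$-manifold
$N_0=q^*Q/U$.

Let $N$ be the sphere bundle of $TN_0\oplus\R^k$, where $k=1$ or $2$. It has an
equivariant section and dimension $2\dim N_0+k-1$. It is \spinc, because
$TN\oplus\R$ is the pullback of $(TN_0\otimes\C)\oplus\R^k$.
\end{proof}

The next bordism is a variant of \cite[Theorem 4.1]{BOSW}.

\begin{lemma}\label{lem:embed}
Let $h\colon(M,\partial M)\to(N,\partial N)$ be a neat embedding of \spinc{}
$G$-manifolds, of positive even codimension, and suppose that $N$ has a faithful
bundle. For each $\xi\in K_G^0(M)$ there is $\eta\in K_G^0(N)$ with
$[M,\xi,h]=[N,\eta,\id]$ in $\Kg_*(N,\partial N)$.
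\end{lemma}

\begin{proof}
Give the normal bundle $\nu$ its induced \spinc{} structure and identify it with
a tubular neighborhood. Let $W$ be the complement in $[-2,2]\times N$ of the open
unit disc bundle of $\R\oplus\nu$ around $\{0\}\times M$. The boundary of $W$
consists of $\{2\}\times N$, $-(\{-2\}\times N)$, $-\widehat M$, and a part lying
over $\partial N$. The projection to $N$ provides $W$ with a faithful bundle.

On the open set $\{(t,v)\in W\mid t>0,\ |v|<1\}$, Clifford multiplication by $v$
is invertible outside $[1,2]\times M$. Multiply the resulting Thom class by $\xi$
and extend by zero to obtain a class in $K_G^0(W)$. It restricts to zero on
$\{-2\}\times N$, to $\theta_\nu\cdot\pi^*\xi$ on $\widehat M$, and to some
$\eta$ on $\{2\}\times N$. On $\widehat M$ the projection to $N$ is homotopic, as
a map of pairs, to $h\pi$. Bordism and \eqref{eq:mod} give
$[N,\eta,\id]=[\widehat M,\theta_\nu\cdot\pi^*\xi,h\pi]=[M,\xi,h]$.
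\end{proof}

\begin{proposition}\label{prop:normal}
Let $N$ be a \spinc{} $G$-manifold with a faithful bundle. Then
\[
\gamma\colon K_G^0(N)\to\Kg_{\dim N}(N,\partial N),\qquad
\xi\mapsto[N,\xi,\id]
\]
is surjective.
\end{proposition}

\begin{proof}
Take a cycle $(M,E,f)$ with $\dim M\equiv\dim N$ modulo $2$. After a homotopy,
$f$ is smooth and transverse to $\partial N$, with
$f^{-1}(\partial N)=\partial M$. Let $Q$ be the frame bundle of a smooth faithful
bundle on $N$. The compact $U$-manifold $f^*Q/G$ embeds in a complex
representation $R$ of $U$ by \cite{Mostow}. Together with the bundle map
$f^*Q\to Q$ this gives a $G\times U$-map $f^*Q\to Q\times R$. It is an embedding,
since its second component embeds the space of $G$-orbits and its first component
embeds each $G$-orbit. Dividing by $U$ gives a neat embedding of $M$ over $f$
into the complex $G$-vector bundle $V=Q\times_UR$.

Compactify $V$ fibrewise to $\pi\colon\widehat N\to N$. Enlarging $R$, we may
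assume that $M$ has positive codimension. Lemma \ref{lem:embed} gives
$[M,E,f]=[\widehat N,\eta,\pi]$ for some $\eta$. By the Thom isomorphism,
$\eta=\theta_V\cdot\pi^*\xi+\pi^*\zeta$ with $\xi,\zeta\in K_G^0(N)$. By
\eqref{eq:mod} our class is $\gamma(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faithful}]
Fix a parity and choose $N$ as in Lemma \ref{lem:retract}. The retraction
provides $N$ with a faithful bundle. The composition $\alpha\gamma$ is the
isomorphism (D1), and $\gamma$ is surjective. Hence $\alpha$ is bijective for
$(N,\partial N)$ in that parity. By naturality the map $\alpha$ for $(X,Y)$ is a
retract of this isomorphism.
\end{proof}

\section{Construction of faithful vector bundles}\label{sec:bundles}

Let $K$ be a maximal compact subgroup of $G^0$, and $Z$ the identity component of
the centre of $K$. Then $\pi_1(Z)\otimes\Q\cong\pi_1(G)\otimes\Q$. We recall that
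in an almost connected Lie group $J$ the maximal compact subgroups $K_J$ are
conjugate and meet every component, and that $J/K_J$ is a model for $\uE J$
\cite{Abels,Lueck}. The last statement means that every compact subgroup has a
contractible fixed set in $J/K_J$.

\begin{lemma}\label{lem:normalizer}
Let $H$ be the normalizer of $K$ in $G$. The inclusion $H\to G$ is a homotopy
equivalence, and $G\times_H\uE H$ is a model for $\uE G$.
\end{lemma}

\begin{proof}
By conjugacy, $G=G^0H$. The space $(H\cap G^0)/K=(G^0/K)^K$ is contractible, so
$K\subset H\cap G^0\subset G^0$ are homotopy equivalences. This proves the first
claim.

Let $L\subset G$ be compact and put $J=G^0L$. A maximal compact subgroup $K_J$ of
the almost connected group $H\cap J$ contains $K$ and meets all components of
$J$. It is therefore maximal compact in $J$. As $J$-spaces,
\[
G\times_H\uE H=J\times_{H\cap J}\uE H\simeq J\times_{H\cap J}(H\cap J)/K_J=J/K_J.
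\]
Hence the $L$-fixed set is contractible.
\end{proof}

We need Pardon's theorem \cite[Theorem 1.1]{Pardon}: a separated orbispace with
isotropy groups of bounded order and finite-dimensional coarse space carries a
vector bundle whose fibres are nonzero multiples of the regular representations.
By the slice theorem it applies to the quotient stack of a proper Lie group
action with finite stabilizers whose orbit space is a finite CW-complex.

\begin{proposition}\label{prop:bundles}
If $G$ satisfies {\rm(H)}, every finite complex $X$ carries a faithful vector
bundle.
\end{proposition}

\begin{proof}
\emph{Reductions.} Let $G_1\subset G$ be open of finite index and $V$ a faithful
$G_1$-bundle on $X$. The direct image of $G\times_{G_1}V$ under the finite
covering $G\times_{G_1}X\to X$ is a faithful $G$-bundle. So we may assume that
the Hurewicz map of $G$ itself is injective. This property passes to all open
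subgroups.

By Lemma \ref{lem:normalizer}, $X$ maps to $G\times_HX'$ for a finite $H$-complex
$X'$. A faithful $H$-bundle on $X'$ therefore gives a faithful $G$-bundle on $X$.
So we may assume that $K$ is normal. The Hurewicz map factors through the
$\pi_0(G)$-coinvariants. Hence $G$ acts trivially on $\pi_1(Z)$, and $Z$ is
central. Let $C$ be the centralizer of $K$. Since $[K,K]$ has a finite outer
automorphism group, the closed subgroup $CK$ has finite index, and we may assume
$G=CK$. Finally, replacing $X$ by $X/K$, we may assume that $K$ acts trivially on
$X$. Then $G_x=C_xK$. The group $Z_K=C\cap K$ is the centre of $K$, and $C_x$ has
identity component $Z$.

\emph{Passage to finite stabilizers.} Put $r=\dim Z$. By assumption
$H^2(BG;\Q)\to H^2(BZ;\Q)$ is onto. Choose $r$ classes that restrict to a basis
and pull them back to the Borel construction of $X$. This space has finitely
generated homology in each degree, so suitable multiples of the classes are
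integral. By Lemma \ref{lem:line} these multiples are the Chern classes of $r$
equivariant line bundles. Let $Q\to X$ be the associated principal $T^r$-bundle.
The group $Z$ acts on each fibre through an isogeny $Z\to T^r$. Hence $C$ acts
properly on $Q$ with finite stabilizers, and $Q/C=X/G$. Pardon's theorem gives a
$C$-vector bundle $E$ on $Q$ whose fibre at $q$ is a sum of $m>0$ regular
representations of $C_q$.

\emph{Descent to $X$.} For a character $\chi$ of $Z_K$, let $W_{\chi,x}$ be the
space of sections of $E|_{Q_x}$ on which $Z_K$ acts by $\chi$. Since
$Q_x=C_x/C_q$, the space of all sections is a sum of $m$ copies of the continuous
functions on $C_x$. Therefore
\[
W_{\chi,x}\cong\bigl(\Ind_{Z_K}^{C_x}\chi\bigr)^{\oplus m},
\]
which is finite-dimensional. Over a small slice at $x$, both $Q$ and $E$ are
$C_x$-equivariantly products. So these spaces form a $C$-vector bundle $W_\chi$
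on $X$.

If $\rho$ is an irreducible representation of $K$ with central character $\chi$,
then $W_\chi\otimes\rho$ is equivariant for $G=(C\times K)/Z_K$. Its fibre at $x$
is a sum of $m$ copies of $\Ind_K^{G_x}\rho$. Take the direct sum over the
constituents $\rho$ of a nonzero faithful representation of $K$. The result is
faithful, because a representation induced from a faithful one is faithful.
\end{proof}

\section{Classes not carried by manifolds}\label{sec:rigid}

\subsection{Rigid points}

\begin{definition}
A \emph{rigid point} for $G$ is a triple $(B,b,S)$, where $B$ is a $G$-manifold
without boundary, $b\in B$, and $S\subset G_b$ is a nontrivial torus, such that
restriction to $b$ maps $RK_G^0(B)$ into $\Z\cdot1\subset R(S)$.
\end{definition}

Such a manifold $B$ has no faithful bundle. If $(B,b,S)$ is rigid for a closed
subgroup $J$, then $(G\times_JB,b,S)$ is rigid for $G$, since restriction factors
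through $RK_J^0(B)$.

\begin{lemma}\label{lem:two}
Each of the following conditions gives a rigid point $(B,b,S)$.
\begin{enumerate}[\rm(a)]
\item $G=S\rtimes\Z$ for a torus $S\ne1$, and no nontrivial character of $S$ has
a finite $\Z$-orbit. Here one can take $B=\R$.
\item $S$ is a central circle in $G$, and $H_2(BS;\Q)\to H_2(BG;\Q)$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $S$ act trivially and $\Z$ by translations. The restrictions of a class
to $0$ and to $1$ are equal by homotopy invariance. They are also exchanged by
the generator of $\Z$. So they lie in $R(S)^{\Z}=\Z\cdot1$.

(b) Consider the fibration $BS\to BG\to B(G/S)$. A generator $c\in H^2(BS;\Q)$
does not extend to $BG$, so its transgression $\kappa\in H^3(B(G/S);\Q)$ is
nonzero. Choose a closed connected oriented $3$-manifold $\Sigma\to B(G/S)$ on
which $\kappa$ is nonzero. Let $B\to\Sigma$ be the corresponding smooth principal
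$G/S$-bundle, and $b$ any point. The Borel construction of the $G$-manifold $B$
fibres over $\Sigma$ with fibre $BS$, and $d_3(c^k)=k\kappa c^{k-1}\neq0$ for
$k>0$. Hence $H_G^*(B;\Q)\to H^*(BS;\Q)$ vanishes in positive degrees.

By (D4), a class $\xi\in RK_G^0(B)$ gives compatible K-theory classes on the
finite subcomplexes of the Borel construction. It thus has a Chern character in
$\prod_kH_G^{2k}(B;\Q)$. We conclude that $\ch(\xi|_b)$ is constant. Since $\ch$
is injective on $R(S)$, the point is rigid.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $G$ violates {\rm(H)}, it has a rigid point.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:normalizer} we may assume that $K$, and hence $Z$, is normal.
Let $G_1$ be the centralizer of $Z$, an open subgroup. If it has finite index,
its Hurewicz map kills the class of some circle $S\subset Z$. Apply Lemma
\ref{lem:two}(b) to $G_1$.

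Otherwise $G$ has infinite image in $\operatorname{Aut}(Z)=GL_r(\Z)$, which is
virtually torsion-free. So some $g\in G$ acts by a matrix $A$ of infinite order.
The powers of $g$ lie in different components, and therefore
$J=Z\rtimes\langle g\rangle$ is a closed subgroup. Suppose that the
characteristic polynomial of $A$ has an irreducible factor $q$ that is not
cyclotomic. Then Lemma \ref{lem:two}(a) applies to $S\rtimes\langle g\rangle$,
where $S\subset Z$ is the subtorus with Lie algebra $\ker q(A)$.

If there is no such factor, replace $g$ by a power so that $A\neq1$ is unipotent.
Choose $w\in\pi_1(Z)$ such that $v=Aw-w$ is nonzero and fixed by $A$. The circle
in the direction of $v$ is central in $J$, and $v$ vanishes in $H_2(BJ;\Q)$.
Apply Lemma \ref{lem:two}(b) to $J$.
\end{proof}

\begin{lemma}\label{lem:wreath}
If $(B,b,S)$ is rigid for $G$, then $(B^p,(b,\dots,b),S^p)$ is rigid for
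$G\wr\Z/p$.
\end{lemma}

\begin{proof}
Restrict a class $\xi$ to one factor $B\times\{b\}^{p-1}$ and to the group
$G\times S^{p-1}$. The torus $S^{p-1}$ acts trivially on this space, so each of
its isotypic components in $\xi$ is a class in $RK_G^0(B)$. By rigidity, every
character of $S^p$ occurring in $\xi|_{(b,\dots,b)}$ is trivial on the chosen
factor. This holds for each factor.
\end{proof}

\subsection{A divisibility obstruction}

\begin{lemma}\label{lem:algebra}
Let $\mathbb F$ be a field of characteristic zero. For $i=0,1$ let
$\ell_i\colon\mathbb F[t]\to\mathbb F$ be a linear form that vanishes on the
ideal generated by $q_i\neq0$. Suppose that $q_0\in\Q[t]$, that all roots of
$q_1$ are transcendental over $\Q$, and that $(\ell_0+\ell_1)(t^m)\in\Q$ for all
$m$. Then $\ell_1=0$.
\end{lemma}

\begin{proof}
Put $\ell=\ell_0+\ell_1$. The conditions $\ell(t^mq)=0$ for $m\ge0$ are linear
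equations with rational coefficients for the coefficients of $q$. They have the
nonzero solution $q_0q_1$, and hence a nonzero solution $q\in\Q[t]$. Then
$\ell_1=\ell-\ell_0$ vanishes on the ideals generated by $qq_0$ and by $q_1$.
These two polynomials are coprime.
\end{proof}

\begin{theorem}\label{thm:obstruction}
Let $(B,b,S)$ be a rigid point. Suppose that an element $\sigma\in G_b$ of prime
order $p$ normalizes $S$ but does not centralize it. Then there are a finite
complex $X$ and a class $x\in\Ka_0(X)$ that is not in the image of $\Ka_0(M)$ for
any $G$-map $M\to X$ from any $G$-manifold. In particular, $x$ is not in the
image of $\alpha$.
\end{theorem}

\begin{proof}
Replace $B$ by the sphere bundle of $TB\oplus\R$, and $b$ by its image under the
north pole section. This preserves the hypotheses and makes $B$ a \spinc{}
manifold of even dimension. Let $L$ be the compact nonabelian group generated by
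$S$ and $\sigma$.

\emph{The space and the class.} Let $G\times_{G_b}D$ be a closed tubular
neighborhood of the orbit of $b$, and $B'$ the complement of its interior. Let
$\Phi$ be the manifold of full flags in a faithful unitary representation of
$G_b$. The equivariant Dolbeault index of $\Phi$ is $1$. The group $L$ has no
fixed point in $\Phi$, because it is not abelian. Define
\[
X=B'\cup G\times_{G_b}(D\times\Phi),
\]
glued by the projection $\partial D\times\Phi\to\partial D$. This space is
$G$-homotopy equivalent to a finite complex, which suffices for our statement.
Let $\pi\colon X\to B$ be the projection and $y\in\Ka_0(X,B')$ the Dirac class of
$X\setminus B'$. By (D3), $\pi_*y$ is the image of $[B]$ in $\Ka_0(B,B')$. Since
$\pi$ is the identity on $B'$, we get $\partial y=0$. So $y$ lifts to a class
$x\in\Ka_0(X)$.

\emph{The local degree.} Choose an $L$-invariant open ball $O$ around $b$ whose
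closure misses $B'$. For each closed subgroup $J\subset L$, Bott periodicity says
that $KK^J_0(C_0(O),\C)$ is a free $R(J)$-module with generator $[O]$. For
$w\in\Ka_0(B)$ define $\deg w\in R(L)$ by $w|_O=(\deg w)[O]$. Then
$\deg(\xi\cap[B])=\xi|_b$. By (D1) and rigidity,
\begin{equation}\label{eq:integer}
(\deg w)|_S\in\Z\qquad\text{for all }w\in\Ka_0(B).
\end{equation}
By construction $\deg\pi_*x=1$. Now let $M\to X$ be a $G$-map from a
$G$-manifold, let $f\colon M\to B$ be its composition with $\pi$, and let
$z\in\Ka_0(M)$. We show that the integer $(\deg f_*z)|_S$ is divisible by $p$,
which proves the theorem.

The set $C=f^{-1}(\overline O)$ is compact and has no $L$-fixed point. For
$J\subset L$ define an $R(J)$-linear map $\lambda_J\colon K_J^0(C)\to R(J)$ by
\[
f_*\bigl(u\cap z|_{f^{-1}(O)}\bigr)=\lambda_J(u)[O].
\]
These maps commute with restriction to subgroups. Write $C=C_0\amalg C_1$, where
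$C_0$ is the part lying in those components of $M$ on which $S$ acts trivially.
Both parts are $L$-invariant. Let $e_0,e_1\in K_L^0(C)$ be the corresponding
idempotents. We have $(\deg f_*z)|_S=\lambda_S(e_0)+\lambda_S(e_1)$.

\emph{The part $C_1$ contributes zero.} Let $\tau=[TM\otimes\C]$, and let
$\mathbb F$ be the field of fractions of the domain $R(S)$. Define
$\mathbb F$-linear forms on $\mathbb F[t]$ by $\ell_i(t^m)=\lambda_S(\tau^me_i)$.
Since $\tau$ is $G$-equivariant, \eqref{eq:integer} gives
\[
(\ell_0+\ell_1)(t^m)=\bigl(\deg f_*(\tau^m\cap z)\bigr)|_S\in\Z .
\]
On a compact space, K-theory classes of rank zero are nilpotent. On $C_0$ the
torus acts trivially on $\tau$. Hence $q_0(\tau)e_0=0$, where $q_0$ is a power of
$\prod_j(t-n_j)$ and the $n_j$ are the dimensions of the components of $M$.

At the points of $C_1^S$ there occur finitely many tangent representations
$\tau_j\in R(S)$. None lies in $\Z$, since a compact group acting trivially on
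the tangent space at a fixed point acts trivially on its component. As
$\mathbb F$ is a purely transcendental extension of $\Q$, the $\tau_j$ are
transcendental. In $K_S^0(C_1^S)=K^0(C_1^S)\otimes R(S)$ we have $q_1(\tau)=0$
for a power $q_1$ of $\prod_j(t-\tau_j)$. By the localization theorem
\cite[Proposition 4.1]{Segal}, the kernel of $K_S^0(C_1)\to K_S^0(C_1^S)$ is
$R(S)$-torsion. So $\ell_1$ vanishes on the ideal generated by $q_1$. Lemma
\ref{lem:algebra} now gives $\lambda_S(e_1)=\ell_1(1)=0$.

\emph{The part $C_0$ contributes a multiple of $p$.} Since $S$ fixes $C_0$ and
$L$ has no fixed point, $J=\langle\sigma\rangle$ acts freely on $C_0$. The
augmentation ideal of $R(J)$ therefore acts nilpotently on
$K_J^0(C_0)=K^0(C_0/J)$. Hence the character of $\lambda_J(e_0)$ vanishes away
from the identity, and $\lambda_J(e_0)$ is a multiple of the regular
representation. Its dimension equals that of $\lambda_S(e_0)$ and is divisible by
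$p$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition (H) passes to finite products, and from an open subgroup of finite
index to the whole group. So (i) implies (ii) and (iii), by Proposition
\ref{prop:bundles} and Theorem \ref{thm:faithful}. Clearly (iii) implies (iv).

If (i) fails, Proposition \ref{prop:rigid} gives a rigid point $(B,b,S)$. Then
(ii) fails for $B$. By Lemma \ref{lem:wreath}, Theorem \ref{thm:obstruction}
applies to $G\wr\Z/p$, with $\sigma$ the cyclic shift. So (iv) fails too.
\end{proof}

\begin{corollary}
The map $\alpha$ is an isomorphism for all finite pairs in each of the following
cases.
\begin{enumerate}[\rm(a)]
\item $G$ has finitely many components.
\item $G$ has a faithful finite-dimensional representation.
\item The centre of $G^0$ contains no circle.
\item $G^0$ is compact and $\pi_0(G)$ acts on $\pi_1(G)$ through a finite group.
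\item $\dim G\le1$.
\end{enumerate}
For an arbitrary Lie group, $\alpha$ is an isomorphism for every connected
$G$-manifold on which the action is effective.
\end{corollary}

\begin{proof}
In (a), take $G_1=G^0$ and use the Hurewicz theorem. In (b), condition (ii) is
evident. If $(B,b,S)$ is rigid, the bundle $B\times(\mathfrak g\otimes\C)$ shows
that $S$ acts trivially on the Lie algebra $\mathfrak g$. Thus $S$ is central in
$G^0$, and (c) follows from Proposition \ref{prop:rigid}. In (d), the centralizer
$G_1$ of $Z$ has finite index. The linear forms on
$\mathfrak g/[\mathfrak g,\mathfrak g]$ are $G_1$-invariant, and their
Chern--Weil classes in $H^2(BG_1;\R)$ detect $\pi_1(G)\otimes\R$. This gives (H).
Case (e) is covered by (c) and (d). For the last statement, the complexified
tangent bundle is faithful and Theorem \ref{thm:faithful} applies.
\end{proof}

\section{Two examples}\label{sec:examples}

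\subsection{A group of dimension two}

\begin{proof}[Proof of Theorem \ref{thm:examples}{\rm(a)}]
Write $T=T^2$. The homomorphism $G\to\Z$ sending $\pm A^n$ to $n$ has the compact
kernel $G_c=T\rtimes\{\pm1\}$. So $\R$, with the translation action, is a model
for $\uE G$. No eigenvalue of $A$ is a root of unity. By Lemma \ref{lem:two}(a),
$(\R,0,T)$ is rigid for $T\rtimes\langle A\rangle$, and hence for $G$. Theorem
\ref{thm:obstruction} with $\sigma=-1$ gives the failure of surjectivity.

Let $\varepsilon$ be the character of $G$ sending $\pm A^n$ to $\pm1$. Let $G$
act on $N=T\times\R$, affinely on $T$ and by translations on $\R$. Fix a linear
complex structure $j$ on $\R^2$ and give $T\times\{t\}$ the complex structure
$A^tjA^{-t}$. This family is $G$-invariant and makes $N$ a \spinc{} $G$-manifold.
Its fibrewise Dolbeault index is $1-\mathcal L$, where $\mathcal L$ is the line
bundle with fibres $H^{0,1}(T)$. The group $G_c$ acts on $\mathcal L$ by
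$\varepsilon$. So $\mathcal L\otimes\varepsilon$ descends to $\R/\Z$ and is
trivial. By (D3),
\[
z=[\R,1-\varepsilon,\id]-[N,1,\pr_\R]\in\Kg_1(\R)
\]
lies in the kernel of $\alpha$.

For an odd-dimensional cycle $(M,E,f)$ let $M'$ be the union of the components on
which $T$ acts trivially. Put
\[
I(M,E,f)=\alpha[M',E|_{M'},f|_{M'}]\in\Ka_1(\R).
\]
We claim that $I$ is well defined on $\Kg_1(\R)$. It respects direct sums. It
respects bordism, because $T$ acts trivially on a component of a bordism if and
only if it does so on any one of its boundary components.

Consider a modification along $V$. We may assume that $M/G$ is connected. If $T$
acts nontrivially on $M$, it does so on every component of $\widehat M$, and both
values of $I$ are zero. If $T$ acts trivially on both $M$ and $V$, the two values
agree because $\alpha$ is well defined. In the remaining case $T$ acts trivially
on $M$ but not on $V$. Then $I$ vanishes on the modified cycle. Over a component
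of $M$, the nonzero weights of $T$ in $V$ form a finite nonempty set. This set is
preserved by the stabilizer of the component, which must therefore lie in $G_c$.
So $M$ has a $G$-map to $G/G_c=\Z\subset\R$, and $f$ is linearly homotopic to
this map. Since $\Ka_1(G/G_c)\cong K^1_{G_c}(\mathrm{pt})=0$, we get
$I(M,E,f)=0$. This proves the claim.

Finally, $I(z)=(1-\varepsilon)\cap[\R]$. This class has infinite order, by (D1)
and restriction to $R(G_c)$. Hence $z$ has infinite order.
\end{proof}

\subsection{An arithmetic group}

Let $k=\Q(\sqrt2,i)$ and $\mathcal O=\Z[\sqrt2,i]$. The Hermitian form
\[
h(z)=\sum_{j=1}^4z_j\bar z_j-\sqrt2\sum_{j=5}^8z_j\bar z_j
\]
on $k^8$ has signature $(4,4)$ at one infinite place and is definite at the
other. In particular it is anisotropic. Let $\Gamma$ be any torsion-free subgroup
of finite index in $U(h,\mathcal O)$. It is a cocompact lattice in $U(4,4)$
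\cite{BHC}, so it acts freely, holomorphically and cocompactly on the symmetric
domain $D$ of real dimension $32$. Thus $B\Gamma=D/\Gamma$ is a closed oriented
manifold. Let $\omega\in H^{32}(B\Gamma;\Q)$ be its orientation class.

The torus $T=(\mathcal O^8\otimes\R)/\mathcal O^8$ has dimension $32$, and
multiplication by $i$ gives it a $\Gamma$-invariant complex structure. Put
$G=T\rtimes\Gamma$. All compact subgroups of $G$ lie in $T$. We pull $\omega$
back to the equivariant cohomology of every $G$-space.

Let $S\subset T$ be a nontrivial subtorus. Its lattice spans a nondegenerate
$k$-subspace of some dimension $m$, where $1\le m\le8$ and $\dim S\le4m$. The
subgroup $\Gamma_S$ fixing $S$ pointwise is discrete in some $U(a,b)$ with
$a+b=8-m$. Its cohomological dimension is therefore at most $2ab\le(8-m)^2/2$,
and
\begin{equation}\label{eq:cd}
\operatorname{cd}\Gamma_S+\dim S-1\le\tfrac12(8-m)^2+4m-1
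=31-\tfrac12m(8-m)\le31.
\end{equation}

\begin{lemma}\label{lem:stokes}
Let $W$ be an invariantly oriented $G$-manifold. Suppose that $T$ acts freely on
$\partial W$ and effectively on each component of $W$. Then
$\int_{\partial W/G}u\,\omega=0$ for all $u\in H_G^*(W;\Q)$.
\end{lemma}

\begin{proof}
Let $W_s$ be the set of points with infinite stabilizer. We first show that
$\omega$ vanishes on $W_s$. Let $\mathcal P$ be the set of components of fixed
sets of nontrivial subtori, ordered by inclusion. Its members are $T$-invariant
subcomplexes that cover $W_s$, and among those containing a given point there is
a smallest one. So the $G$-map from the homotopy colimit of the members to $W_s$
is a weak equivalence. This homotopy colimit also maps equivariantly to the
realization $|\mathcal P|$, on which $T$ acts trivially. It therefore suffices to
prove $H_\Gamma^{32}(|\mathcal P|;\Q)=0$.

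For $F\in\mathcal P$ let $S_F$ be the largest subtorus fixing $F$ pointwise.
Along a simplex $F_0\subsetneq\dots\subsetneq F_l$ these tori decrease strictly,
so $l\le\dim S-1$ for $S=S_{F_0}$. The stabilizer of the simplex in $\Gamma$
normalizes $S$ and permutes the finitely many weights of $S$ in the normal bundle
of $F_0$. These weights generate the character group, because the action is
effective. Hence a subgroup of finite index in the stabilizer lies in $\Gamma_S$.
By \eqref{eq:cd}, the stabilizer has no rational cohomology in degree $32-l$. The
spectral sequence of the skeleton filtration gives
$H_\Gamma^{32}(|\mathcal P|;\Q)=0$.

Since $W_s$ is a $G$-subcomplex, $\omega$ vanishes on an invariant neighborhood
of it. Inside this neighborhood choose a closed invariant neighborhood $W'$ with
smooth boundary, disjoint from $\partial W$. The quotient by $G$ of the
complement of the interior of $W'$ is a compact oriented orbifold. Its boundary
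is the union of $\partial W/G$ and $\partial W'/G$, and $\omega$ vanishes on the
latter. Stokes' theorem proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}{\rm(b)}]
Let $\Sigma T$ be the unreduced suspension of $T$, with the affine $G$-action.
Put $X=D\times\Sigma T$, which is $G$-homotopy equivalent to a finite complex.
Let $Y\subset X$ be the two copies of $D$ at the poles. Then
$X\setminus Y=D\times T\times(0,1)$ is a \spinc{} manifold of odd dimension.
Forgetting the group and restricting to a small ball in $X\setminus Y$ defines a
homomorphism $d\colon\Ka_1(X)\to\Z$.

Let $y\in\Ka_1(X,Y)$ be the Dirac class of $X\setminus Y$. By (D2) and (D3), its
boundary on each copy of $D$ is $\pm\xi\cap[D]$, where
$\xi=\sum_j(-1)^jH^{0,j}(T)$. The class $\xi$ is pulled back from a virtual flat
bundle of rank zero on $D/\Gamma$. That bundle has zero Chern character, so it is
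torsion in K-theory. Hence $ny$ lifts to some $x\in\Ka_1(X)$ for an integer
$n>0$, and $d(x)=n$.

It remains to show $d\alpha=0$. Let $(M,E,f)$ be a cycle. We may assume that $f$
is smooth near the middle level of the suspension and transverse to it. Let $W$
be the union of those components of the preimage of the lower half of $X$ that
have nonempty boundary. As $\partial W$ maps to $D\times T$, the hypotheses of
Lemma \ref{lem:stokes} hold.

Let $F$ be a regular fibre of $\partial W/G\to(D\times T)/G=D/\Gamma$. It is
identified with the preimage in $M$ of a regular value of $f$, and its normal
bundle in $M$ is trivial. Thus $d\alpha[M,E,f]$ is, up to sign, the index of the
Dirac operator on $F$ twisted by $E$. Write $\Td$ for the \spinc{} Todd class.
The index theorem gives
\[
\pm d\alpha[M,E,f]=\int_F\Td(M)\ch(E)
=\int_{\partial W/G}\Td_G(M)\ch_G(E)\,\omega,
\]
and the right side is zero by Lemma \ref{lem:stokes}. The argument applies to
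every subgroup of finite index in $\Gamma$.
\end{proof}

\appendix
\section{Equivariant principal bundles and line bundles}

We include proofs of two standard facts used above.

\begin{lemma}\label{lem:smooth}
Let $U$ be a compact Lie group, and let $Q$ be a locally compact metrizable
proper $G\times U$-space on which $G$ acts freely. Then $Q\to P=Q/G$ has the
equivariant covering homotopy property. If $P$ is a compact smooth $U$-manifold,
then $Q$ can be made a smooth $U$-equivariant principal $G$-bundle over $P$.
\end{lemma}

\begin{proof}
Let $q\in Q$ lie over $y$. Its stabilizer is the graph of a continuous, hence
smooth, homomorphism $\varphi\colon U_y\to G$. Let $\Sigma$ be a slice at $y$.
After shrinking $\Sigma$, the slice theorem for $G\times U_y$ gives an
equivariant map from $Q|_\Sigma$ to the orbit of $q$. This is a trivialization
$Q|_\Sigma\cong\Sigma\times G$ in which $U_y$ acts on $G$ through $\varphi$. So
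$Q$ is equivariantly locally trivial, and the covering homotopy theorem
\cite{Lashof} applies.

If $P$ is smooth, these trivializations give smooth structures over finitely many
invariant open sets covering $P$. Suppose that we have such structures over $P_1$
and $P_2$. Over $P_1\cap P_2$, the fibrewise isomorphisms between the two form a
smooth $U$-equivariant fibre bundle, and the identity is a continuous equivariant
section. Approximate it by a smooth equivariant section in the fine topology. If
the approximation is close enough, the resulting automorphism of
$Q|_{P_1\cap P_2}$ extends continuously by the identity to $Q|_{P_2}$.
Transporting the second structure by this automorphism makes the two structures
agree on the overlap. Induction finishes the proof.
\end{proof}

\begin{lemma}\label{lem:line}
For a finite complex $X$, every class in $H_G^2(X;\Z)$ is the Chern class of a
$G$-line bundle.
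\end{lemma}

\begin{proof}
Represent the class by a line bundle $\lambda$ on the Borel construction
$X_{hG}$. Cell by cell, we construct a $G$-line bundle $\mathcal L$ together with
an isomorphism $\mathcal L_{hG}\cong\lambda$. Over a new cell $G/L\times D^k$ the
bundle $\lambda$ comes from a character $\chi$ of $L$, because
$H^2(BL;\Z)=\operatorname{Hom}(L,S^1)$. Over $G/L\times S^{k-1}$ we already have
an isomorphism $\mathcal L_{hG}\cong\chi_{hG}$. It follows that $L$ acts on the
fibres of $\mathcal L$ by $\chi$, and that the underlying line bundle on
$S^{k-1}$ is trivial. So $\mathcal L\cong\chi$ equivariantly there. Since
$H^1(BL\times S^{k-1};\Z)=H^1(S^{k-1};\Z)$, we can choose this isomorphism to
induce the given one up to homotopy. Gluing along it extends both $\mathcal L$
and the isomorphism over the cell.
\end{proof}

\end{document}
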